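\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[all,cmtip]{xy}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\usepackage[hidelinks]{hyperref}

\newcommand{\lra}{\longrightarrow}
\newcommand{\twocat}{\mathbf{2}\text{-}\mathbf{Cat}}
\newcommand{\Bicat}{\mathbf{Bicat}}
\newcommand{\Hom}{\mathbf{Hom}}
\newcommand{\Ps}{\mathbf{Ps}}
\newcommand{\st}{\operatorname{\mathbf{st}}}
\newcommand{\V}{\mathsf{V}}
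\newcommand{\uV}{\underline{\mathsf{V}}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\mBicat}{\mathsf{Bicat}}
\newcommand{\mPsDbl}{\mathsf{PsDbl}}

\title{Why is strictification so strict?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Campbell's theorem that the strictification adjunction between $2$-categories and bicategories extends to an adjunction of symmetric multicategories strictly enriched over Verity's multicategory of bicategories. By exchanging the order of variables, we deduce the whole enrichment from the ordinary universal property of strictification, applied to pseudofunctors with values in hom $2$-categories. The same proof gives the version of the theorem for pseudo double categories. An appendix verifies the ordinary universal property in that generality.
\end{abstract}

\maketitle

\tableofcontents

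\section{Introduction} \label{intro}
Every bicategory $A$ admits a universal pseudofunctor $\eta_A \colon A \lra \st A$ into a $2$-category, called its strictification (see \cite[\S4.10]{GPS} and \cite[Theorem 4.1]{Gurski}). Thus the inclusion of the category of $2$-categories and $2$-functors into the category of bicategories and pseudofunctors has a left adjoint.
\begin{equation} \label{stadj}
\vcenter{\hbox{\xymatrix{
\twocat \ar@<-1.2ex>[rr] \ar@{}[rr]|-{\perp} && \Bicat \ar@<-1.2ex>[ll]_-{\st}
}}}
\end{equation}
On its face, this \emph{strictification adjunction} says nothing about pseudonatural transformations or modifications. These are the morphisms and $2$-cells of the bicategories $\Hom(A,B)$ of pseudofunctors, which Verity \cite[\S1.3]{Verity} showed to be the internal homs of a symmetric closed multicategory $\mBicat$. Campbell \cite{Campbell} discovered that the adjunction respects all of this structure on the nose.

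\begin{theorem*}[Campbell]
The adjunction {\normalfont(\ref{stadj})} extends to an adjunction of symmetric multicategories enriched over $\mBicat$, and in particular to an adjunction of categories enriched over $\mBicat$.
\end{theorem*}

The proof in \cite{Campbell}, which is the only earlier proof known to us, has two parts. One part \cite[Theorem 3.3 and Corollary 3.6]{Campbell} establishes, for each $2$-category $B$, an isomorphism
\begin{equation} \label{threedim}
\Ps(\st A,B) \cong \Hom(A,B),
\end{equation}
where $\Ps$ denotes the full part of $\Hom$ on the $2$-functors. To do this, each kind of transformation is extended from $A$ to $\st A$ by recursion on paths of morphisms, and the axioms for the extended transformations and modifications are checked by induction. The other part \cite[\S2]{Campbell} develops an adjoint functor theorem for enriched multicategories, by diagram chases in the symmetric monoidal envelope of the base.

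The purpose of this paper is to give a proof that needs neither part. The idea is that the ordinary universal property holds for \emph{every} $2$-category, and so in particular for the $2$-categories $\Hom(X,B)$, where $X$ is a bicategory and $B$ is a $2$-category. Using the symmetry of $\mBicat$ in the first and last steps, we therefore have bijections between the following sets.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{rl}
\text{pseudofunctors} & X \lra \Hom(A,B) \\ \hline
\text{pseudofunctors} & A \lra \Hom(X,B) \\ \hline
\text{$2$-functors} & \st A \lra \Hom(X,B) \\ \hline
\text{pseudofunctors} & X \lra \Ps(\st A,B)
\end{array}
\end{equation*}
The same holds with lists in place of $X$ and $A$ (Theorem \ref{param}). We may then define the enriched multifunctor $\st$ by the single equation
\begin{equation*}
(\st f)(\eta a_1,\ldots,\eta a_n) = \eta f(a_1,\ldots,a_n),
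\end{equation*}
from which each axiom of an enriched adjunction follows in a line or two (Theorem \ref{main}). The only calculation with cells is the observation that a modification with identity components is an identity. The description of $\st A$ by paths is never used, and the isomorphism (\ref{threedim}) is obtained afterwards as a by-product (Corollary \ref{iso}).

The ingredients of this argument have precedents. The exchange of variables adapts the classical theorem that an enriched functor with cotensored domain has a left adjoint as soon as it preserves cotensors and its underlying functor has a left adjoint \cite[Theorem 4.85]{Kelly}. That theorem concerns categories enriched over a monoidal category, and so cannot be quoted here: the multicategory $\mBicat$ is not representable, and we want an adjunction of multicategories. Strictness in one variable of a multimorphism, and its invariance under transposition, are taken from Bourke \cite[Definition 3.4 and Theorem 3.5]{Bourke}. The related device of treating a transformation as a map into a path object is applied to problems of strictification by Miranda \cite{Miranda} and by Bourke and Lobbia \cite{BL}. Calculation with variables in a multicategory goes back to Lambek \cite{Lambek}. Our contribution is to show that these ideas reduce the Main Theorem to the ordinary adjunction.

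We take as given only the structures that appear in the statement of the theorem, which we recall in \S\ref{multsect}. The proof is in \S\ref{stsect}. It applies without change to the multicategory $\mPsDbl$ of pseudo double categories defined in \cite[Appendix A]{Campbell}, and so gives every clause of the stronger form of the theorem, \cite[Theorems 3.7 and 3.8]{Campbell}. Since the ordinary universal property for pseudo double categories is established in \cite{Campbell} within the proof that we are replacing, we prove it separately in Appendix \ref{appendix}.

\section{Strictness in closed multicategories} \label{multsect}
In this section we describe the two enriched multicategories that the Main Theorem relates, and record the three elementary properties of hom bicategories that its proof requires.

Throughout, $\V$ denotes either of the following symmetric closed multicategories, and $[X,Y]$ denotes its internal hom.
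\begin{enumerate}[(a)]
\item The multicategory $\mBicat$ of bicategories. Its unary morphisms are pseudofunctors, and $[X,Y] = \Hom(X,Y)$.
\item The multicategory $\mPsDbl$ of pseudo double categories, taken to be weak in the horizontal direction. Its unary morphisms are pseudo double functors, and $[X,Y]$ consists of pseudo double functors, vertical transformations, pseudo horizontal transformations, and modifications.
\end{enumerate}
The Main Theorem needs only case (a), in which all mention of vertical morphisms may be ignored. In both cases, a nullary morphism into $X$ is an object of $X$; we call it a \emph{point} of $X$, to distinguish it from the objects of $\V$.

An object of $\V$ is \emph{strict} if its associativity and unit constraints are identities, that is, if it is a $2$-category or a double category. A unary morphism is \emph{strict} if its composition and unit constraints are identities. Evaluation at a point $x$ of $X$ is the strict morphism $[X,Y] \lra Y$ that takes components at $x$. Following \cite{Bourke}, we say that a multimorphism is \emph{strict in a given variable} if every substitution of points for all of its other variables yields a strict unary morphism. A \emph{full subobject} of $Y$ consists of some of the points of $Y$, together with all the morphisms and cells of $Y$ between them.

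We write multimorphisms with variables. Bold italic letters stand for finite lists, possibly empty, so that a morphism $F \colon (X_1,\ldots,X_n) \lra Y$ is written as $F \colon \bm{X} \lra Y$ or as $F(\bm{x})$. A nested expression in which each variable occurs exactly once denotes the corresponding composite in $\V$. An equation between two such expressions in the same variables asserts that the two composites are equal, once the symmetry of $\V$ has been used to put their variables in the same order. We stress that \emph{this is an equality of multimorphisms}, including all of their constraint cells, and not merely an equality of their values at points. By the axioms of a symmetric multicategory, such equations are preserved by substitution.

Define $[\,\,;B] = B$ and $[A_1,\ldots,A_n;B] = [A_1,[A_2,\ldots,A_n;B]]$, and write $f(\bm{a})$ for the iterated evaluation morphism $([\bm{A};B],\bm{A}) \lra B$. Since $\V$ is closed, the equation
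\begin{equation} \label{closed}
G(\bm{x})(\bm{a}) = F(\bm{x},\bm{a})
\end{equation}
defines a bijection, called \emph{transposition}, between morphisms $F \colon (\bm{X},\bm{A}) \lra B$ and morphisms $G \colon \bm{X} \lra [\bm{A};B]$. In particular, the points of $[\bm{A};B]$ are the morphisms $\bm{A} \lra B$.

\begin{definition}
A \emph{symmetric $\V$-multicategory} $\mathsf{M}$ consists of objects, hom-objects $\mathsf{M}(\bm{A};B) \in \V$, and morphisms in $\V$
\begin{align*}
g \circ (f_1,\ldots,f_m) &\colon \bigl(\mathsf{M}(\bm{B};C),\mathsf{M}(\bm{A}_1;B_1),\ldots,\mathsf{M}(\bm{A}_m;B_m)\bigr) \lra \mathsf{M}(\bm{A}_1,\ldots,\bm{A}_m;C), \\
1_A &\colon (\,) \lra \mathsf{M}(A;A), \\
f^{\sigma} &\colon \mathsf{M}(\bm{A};B) \lra \mathsf{M}(\bm{A}^{\sigma};B),
\end{align*}
where $\bm{A}^{\sigma} = (A_{\sigma 1},\ldots,A_{\sigma n})$ for a permutation $\sigma$. These must satisfy the equations of a symmetric multicategory, read in the sense above. A \emph{symmetric $\V$-multifunctor} $S \colon \mathsf{M} \lra \mathsf{N}$ consists of a function on objects and morphisms $S \colon \mathsf{M}(\bm{A};B) \lra \mathsf{N}(S\bm{A};SB)$ such that
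\begin{equation*}
S(g \circ (f_1,\ldots,f_m)) = Sg \circ (Sf_1,\ldots,Sf_m), \qquad S1_A = 1_{SA}, \qquad S(f^{\sigma}) = (Sf)^{\sigma}.
\end{equation*}
A \emph{$\V$-multinatural transformation} $\theta \colon S \lra T$ is a family of points $\theta_A$ of $\mathsf{N}(SA;TA)$ such that
\begin{equation*}
\theta_B \circ Sf = Tf \circ (\theta_{A_1},\ldots,\theta_{A_n})
\end{equation*}
as morphisms $\mathsf{M}(\bm{A};B) \lra \mathsf{N}(S\bm{A};TB)$. An \emph{adjunction} consists of two symmetric $\V$-multifunctors and a $\V$-multinatural unit and counit whose components satisfy the triangle identities.
\end{definition}

This is \cite[Definition 2.1]{Campbell} written out with variables. Keeping only the unary hom-objects gives the corresponding notions for $\V$-categories, and replacing each hom-object by its set of points gives those for ordinary symmetric multicategories.

The \emph{self-enrichment} $\uV$ of $\V$ is the symmetric $\V$-multicategory with the objects of $\V$ and the hom-objects $[\bm{A};B]$, whose structure is defined through (\ref{closed}) by the equations
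\begin{equation} \label{self}
\begin{gathered}
(g \circ (f_1,\ldots,f_m))(\bm{a}_1,\ldots,\bm{a}_m) = g(f_1(\bm{a}_1),\ldots,f_m(\bm{a}_m)), \\
1_A(a) = a, \qquad\qquad f^{\sigma}(\bm{a}^{\sigma}) = f(\bm{a}).
\end{gathered}
\end{equation}

The following lemma says that strictness, and membership of a full subobject, can be tested at points.

\begin{lemma} \label{pointwise}
Let $A$ and $B$ be objects of $\V$, and let $\bm{X}$ be a list of objects of $\V$.
\begin{enumerate}[font=\normalfont, label=(\roman*)]
\item If $B$ is strict, then so is $[\bm{X};B]$.
\item A morphism $(A,\bm{X}) \lra B$ is strict in its first variable if and only if its transpose $A \lra [\bm{X};B]$ is strict.
\item A morphism $\bm{X} \lra B$ factors through a full subobject $B'$ of $B$ if and only if it sends every list of points to a point of $B'$, and the factorisation is then unique.
\end{enumerate}
\end{lemma}
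\begin{proof}
Observe first that a globular cell $m \colon \theta \lra \theta'$ of $[X,B]$ is an identity if all of its components $m_x$ are. For then $\theta_x = \theta'_x$ for each point $x$, and the modification axioms
\begin{equation*}
\theta'_h \circ (m_y \cdot 1) = (1 \cdot m_x) \circ \theta_h, \qquad\qquad \theta'_u \circ m_x = m_y \circ \theta_u,
\end{equation*}
for horizontal morphisms $h \colon x \lra y$ and vertical morphisms $u \colon x \lra y$, reduce to $\theta'_h = \theta_h$ and $\theta'_u = \theta_u$. (Here $\cdot$ and $\circ$ denote horizontal and vertical composition of cells in $B$.) Hence $\theta = \theta'$ and $m = 1_{\theta}$.

All three statements are trivial for the empty list. By induction, it suffices to prove (i) and (ii) for a single object $X$. The constraints of $[X,B]$ are globular cells whose components are constraints of $B$. The constraints of a morphism $G \colon A \lra [X,B]$ are globular cells whose components at $x$ are the constraints of $G(-)(x) \colon A \lra B$. So (i) and (ii) both follow from the observation.

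For (iii), note that $[X_n,B']$ is the full subobject of $[X_n,B]$ on the morphisms that send points into $B'$. Transposing the last variable therefore reduces the statement for lists of length $n$ to the statement for lists of length $n-1$.
\end{proof}

For strict objects $A_1,\ldots,A_n,B$, let $[\bm{A};B]_{\s}$ be the full subobject of $[\bm{A};B]$ on the morphisms that are strict in every variable. Such morphisms include the identities and are closed under composition and permutation. So, by Lemma \ref{pointwise}(iii), the structure (\ref{self}) restricts to define a symmetric $\V$-multicategory $\uV_{\s}$ of strict objects, with hom-objects $[\bm{A};B]_{\s}$, and the inclusion $\uV_{\s} \lra \uV$ is a symmetric $\V$-multifunctor. We suppress this inclusion from our notation.

\begin{remark}
This inclusion is the right adjoint considered in \cite{Campbell}. There one begins with the symmetric closed multicategory ($\mathsf{Gray}$ or $\mathsf{Dbl}$) of strict objects and morphisms strict in every variable, whose internal hom is $[A;B]_{\s}$ with the restricted evaluation morphism, and regards its self-enrichment as enriched over $\V$. The hom-objects so obtained agree with ours, since
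\begin{equation*}
[A_1;[A_2,\ldots,A_n;B]_{\s}]_{\s} = [A_1,\ldots,A_n;B]_{\s}
\end{equation*}
as full subobjects of $[\bm{A};B]$, by Lemma \ref{pointwise}(ii) and (iii). The rest of the structure agrees because in both cases it is determined by (\ref{self}).
\end{remark}

\section{The enriched strictification adjunction} \label{stsect}
In this section we prove the Main Theorem. All that we use about strictification is the following statement of the ordinary adjunction (see \cite[Theorem 4.1]{Gurski} for bicategories, and Proposition \ref{ordinary} for both cases).
\begin{enumerate}[label=(U)]
\item For each object $A$ of $\V$ there is a strict object $\st A$ and a morphism $\eta_A \colon A \lra \st A$, bijective on points, such that every morphism from $A$ to a strict object $B$ is equal to $G\eta_A$ for a unique strict morphism $G \colon \st A \lra B$.
\end{enumerate}
As usual, the left adjoint sends $F \colon A \lra B$ to the unique strict morphism $\st F$ with $(\st F)\eta_A = \eta_B F$, and the counit at a strict object $B$ is the unique strict morphism $\varepsilon_B \colon \st B \lra B$ with $\varepsilon_B\eta_B = 1_B$. We write $\st\bm{A}$ for $(\st A_1,\ldots,\st A_n)$ and $\eta\bm{a}$ for $(\eta_{A_1}a_1,\ldots,\eta_{A_n}a_n)$.

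We first show that (U) holds in several variables at once, and in the presence of parameters.

\begin{theorem} \label{param}
Let $F \colon (\bm{X},\bm{A}) \lra B$ be a morphism in $\V$ with strict codomain. There is a unique morphism $G \colon \bm{X} \lra [\st\bm{A};B]_{\s}$ such that
\begin{equation*}
G(\bm{x})(\eta\bm{a}) = F(\bm{x},\bm{a}).
\end{equation*}
\end{theorem}
\begin{proof}
For any object $A$ and any list $\bm{Y}$, transposition gives a commutative square
\begin{equation*}
\xymatrix@C=3em{
\{\,(\st A,\bm{Y}) \lra B \text{ strict in } \st A\,\} \ar[r]^-{\cong} \ar[d] & \{\,\st A \lra [\bm{Y};B] \text{ strict}\,\} \ar[d] \\
\{\,(A,\bm{Y}) \lra B\,\} \ar[r]^-{\cong} & \{\,A \lra [\bm{Y};B]\,\}
}
\end{equation*}
whose vertical functions are restriction along $\eta_A$, and whose top function is a bijection by Lemma \ref{pointwise}(ii). The object $[\bm{Y};B]$ is strict by Lemma \ref{pointwise}(i), so the right-hand function is a bijection by (U). Hence so is the left-hand function. Moreover, since $\eta_A$ is bijective on points, a morphism $(\st A,\bm{Y}) \lra B$ is strict in a variable $Y_j$ if and only if its restriction is. By the symmetry of $\V$, the same conclusions hold with $A$ in any position in the list.

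Now, for $0 \leq k \leq n$, let $M_k$ be the set of morphisms
\begin{equation*}
(\bm{X},\st A_1,\ldots,\st A_k,A_{k+1},\ldots,A_n) \lra B
\end{equation*}
that are strict in each of $\st A_1,\ldots,\st A_k$. We have just shown that restriction along $\eta_{A_k}$ is a bijection $M_k \lra M_{k-1}$ for $1 \leq k \leq n$. So $F \in M_0$ is the restriction of a unique element of $M_n$. By Lemma \ref{pointwise}(iii), transposition identifies $M_n$ with the set of morphisms $\bm{X} \lra [\st\bm{A};B]_{\s}$.
\end{proof}

The existence part of this theorem constructs the enriched left adjoint, and the uniqueness part verifies its axioms.

\begin{theorem} \label{main}
The assignment $A \mapsto \st A$ extends uniquely to a symmetric $\V$-multifunctor $\st \colon \uV \lra \uV_{\s}$ for which $\eta$ is $\V$-multinatural. This multifunctor is left adjoint to the inclusion, with unit $\eta$ and counit $\varepsilon$, and the underlying adjunction of categories is the strictification adjunction.
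\end{theorem}
\begin{proof}
Apply Theorem \ref{param} to the morphism $\eta f(\bm{a}) \colon ([\bm{A};B],\bm{A}) \lra \st B$, that is, to evaluation followed by $\eta_B$. We obtain a unique morphism $\st \colon [\bm{A};B] \lra [\st\bm{A};\st B]_{\s}$ such that
\begin{equation} \label{def}
(\st f)(\eta\bm{a}) = \eta f(\bm{a}).
\end{equation}
By (\ref{closed}) and (\ref{self}), this equation is equivalent to $\st f \circ (\eta,\ldots,\eta) = \eta \circ f$, which is the $\V$-multinaturality of $\eta$. This also proves the uniqueness assertion.

Each of the three multifunctor axioms for $\st$, and the $\V$-multinaturality of $\varepsilon$, is an equation between two morphisms into an object of the form $[\st\bm{A};D]_{\s}$. By the uniqueness in Theorem \ref{param}, it suffices to check each equation after evaluating both sides at $\eta\bm{a}$. We do so using (\ref{self}) and (\ref{def}). For composition,
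\begin{align*}
(\st g \circ (\st f_1,\ldots,\st f_m))(\eta\bm{a}_1,\ldots,\eta\bm{a}_m)
&= (\st g)(\eta f_1(\bm{a}_1),\ldots,\eta f_m(\bm{a}_m)) \\
&= \eta g(f_1(\bm{a}_1),\ldots,f_m(\bm{a}_m)) \\
&= (\st(g \circ (f_1,\ldots,f_m)))(\eta\bm{a}_1,\ldots,\eta\bm{a}_m).
\end{align*}
For identities, $(\st 1_A)(\eta a) = \eta a = 1_{\st A}(\eta a)$. For permutations,
\begin{equation*}
(\st f)^{\sigma}(\eta\bm{a}^{\sigma}) = (\st f)(\eta\bm{a}) = \eta f(\bm{a}) = \eta f^{\sigma}(\bm{a}^{\sigma}) = (\st(f^{\sigma}))(\eta\bm{a}^{\sigma}).
\end{equation*}
For the counit, let $A_1,\ldots,A_n,B$ be strict and let $f$ be a variable of $[\bm{A};B]_{\s}$. Since $\varepsilon\eta = 1$,
\begin{equation*}
(\varepsilon \circ \st f)(\eta\bm{a}) = \varepsilon\eta f(\bm{a}) = f(\bm{a}) = f(\varepsilon\eta\bm{a}) = (f \circ (\varepsilon,\ldots,\varepsilon))(\eta\bm{a}).
\end{equation*}

Finally, substituting a point $F$ of $[A,B]$ for $f$ in (\ref{def}) shows that $\st F$ is the strict morphism with $(\st F)\eta_A = \eta_B F$. So the underlying functor of $\st$ is the ordinary strictification functor. The triangle identities $\varepsilon_B \circ \eta_B = 1_B$ and $\varepsilon_{\st A} \circ \st\eta_A = 1_{\st A}$ are therefore those of the ordinary adjunction.
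\end{proof}

The Main Theorem is contained in part (i) of the following corollary, whose two parts are \cite[Theorems 3.8 and 3.7]{Campbell} respectively.

\begin{corollary} \label{all}
\leavevmode
\begin{enumerate}[font=\normalfont, label=(\roman*)]
\item Strictification of bicategories extends to adjunctions of symmetric multicategories and of categories enriched over $\mBicat$, to adjunctions of both kinds enriched over $\mPsDbl$, and to an adjunction of ordinary symmetric multicategories.
\item Strictification of pseudo double categories extends to adjunctions of symmetric multicategories and of categories enriched over $\mPsDbl$, and to an adjunction of ordinary symmetric multicategories.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{main} gives the adjunction of symmetric $\mBicat$-multicategories in (i) and that of symmetric $\mPsDbl$-multicategories in (ii). Bicategories are the pseudo double categories whose vertical morphisms are identities, and $\st A$ has the same vertical morphisms as $A$. So the latter adjunction restricts to the adjunction of symmetric $\mPsDbl$-multicategories in (i). The other adjunctions are obtained from these three by keeping only the unary hom-objects, or by passing to the points of the hom-objects.
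\end{proof}

Although we have had no need of it, the isomorphism (\ref{threedim}) follows at once, together with its multivariable and double categorical versions.

\begin{corollary} \label{iso}
For each list $\bm{A}$ and each strict object $B$, the restriction morphism $R \colon [\st\bm{A};B]_{\s} \lra [\bm{A};B]$, defined by $(Rf)(\bm{a}) = f(\eta\bm{a})$, is an isomorphism of $2$-categories if $\V = \mBicat$, and of double categories if $\V = \mPsDbl$.
\end{corollary}
\begin{proof}
By Theorem \ref{param} and (\ref{closed}), composition with $R$ is a bijection on unary morphisms out of any object $X$. So $R$ is invertible by the Yoneda lemma. It is strict by Lemma \ref{pointwise}(ii), since evaluation at a list of points is strict, and the inverse of a strict morphism is strict.
\end{proof}

\appendix

\section{The ordinary adjunction for pseudo double categories} \label{appendix}
In this appendix we verify (U) for the strictification of a pseudo double category \cite[\S7]{GP}, which includes that of a bicategory as a special case. The argument is the standard one by which a pseudofunctor out of a $2$-category with free underlying category is replaced by a $2$-functor (see for instance \cite[\S1.3.1]{Miranda}), and we claim no novelty for it. We write $P^0 \colon 1 \lra P1$ and $P^2 \colon Pg \cdot Pf \lra P(g \cdot f)$ for the constraints of a pseudo double functor $P$.

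We recall the construction. For a path $p = (f_1,\ldots,f_n)$ of horizontal morphisms in $A$, let $e(p) = f_n \cdot (\cdots (f_2 \cdot f_1))$, understood as a horizontal identity when $n = 0$. The double category $\st A$ has the objects and vertical morphisms of $A$. Its horizontal morphisms are the paths, composed by concatenation, and its cells $p \lra q$ are the cells $e(p) \lra e(q)$ of $A$. Cells compose vertically as in $A$, and horizontally as in $A$ up to conjugation by the canonical coherence isomorphisms $e(p') \cdot e(p) \cong e(p' \cdot p)$. These isomorphisms make $e$ into a pseudo double functor $\st A \lra A$ with identity unit constraint.

The pseudo double functor $\eta \colon A \lra \st A$ is the identity on objects and vertical morphisms, sends $f$ to the path $(f)$, and sends each cell to itself. Its constraints $(\,) \lra (1_a)$ and $(g) \cdot (f) \lra (g \cdot f)$ are given by identity cells of $A$. Note that $e\eta = 1_A$.

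\begin{proposition} \label{ordinary}
For each pseudo double functor $F \colon A \lra B$ into a double category, there is a unique double functor $G \colon \st A \lra B$ with $G\eta = F$.
\end{proposition}
\begin{proof}
We first prove uniqueness. The equation $G\eta = F$ prescribes $G$ on objects, on vertical morphisms, on paths of length one (hence on all paths), on the cells $\eta\alpha$, and on the constraints of $\eta$. Pasting these constraints gives, for each path $p$, an invertible globular cell $k_p$ from $p$ to a path of length one. Every cell between paths of length one has the form $\eta\alpha$, so every cell $p \lra q$ has the form $k_q^{-1} \circ \eta\alpha \circ k_p$. Hence $G$ is determined on all cells.

For existence, put $P = Fe \colon \st A \lra B$, so that $P\eta = F$. Let $G$ agree with $F$ on objects and vertical morphisms, and put $G(f_1,\ldots,f_n) = Ff_n \cdots Ff_1$. Define invertible globular cells $\varphi_p \colon Gp \lra Pp$ recursively by
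\begin{equation*}
\varphi_{(\,)} = P^0, \qquad\qquad \varphi_{(f) \cdot p} = P^2 \circ (1_{Ff} \cdot \varphi_p).
\end{equation*}
One unit axiom for $P$ gives $\varphi_{(f)} = 1$. Furthermore
\begin{equation} \label{phi}
\varphi_{p' \cdot p} = P^2 \circ (\varphi_{p'} \cdot \varphi_p)
\end{equation}
by induction on the length of $p'$: the base case is the other unit axiom for $P$, and the inductive step is its associativity axiom.

For a cell $\beta \colon p \lra q$, define $G\beta = \varphi_q^{-1} \circ P\beta \circ \varphi_p$. Then $G$ preserves vertical composites and identities of cells because $P$ does, and preserves horizontal identity cells by naturality of $P^0$. It preserves the horizontal composite of $\beta$ with $\beta' \colon p' \lra q'$ because, by (\ref{phi}) and naturality of $P^2$,
\begin{equation*}
\varphi_{q' \cdot q} \circ (G\beta' \cdot G\beta) = P^2 \circ (P\beta' \cdot P\beta) \circ (\varphi_{p'} \cdot \varphi_p) = P(\beta' \cdot \beta) \circ \varphi_{p' \cdot p}.
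\end{equation*}
So $G$ is a double functor. Since $\varphi_{(f)} = 1$, the composite $G\eta$ agrees with $P\eta$ on morphisms and cells. Its constraints are $G(\eta^0) = P(\eta^0) \circ P^0$ and $G(\eta^2) = P(\eta^2) \circ P^2$, which are those of $P\eta$. Therefore $G\eta = P\eta = F$.
\end{proof}

\begin{thebibliography}{Cam19}

\bibitem[BL26]{BL}
John Bourke and Gabriele Lobbia.
\newblock Semi-strict 4-categories as enriched categories.
\newblock arXiv:2610.31448, 2026.

\bibitem[Bou17]{Bourke}
John Bourke.
\newblock Skew structures in 2-category theory and homotopy theory.
\newblock {\em J. Homotopy Relat. Struct.}, 12(1):31--81, 2017. arXiv:1510.01467.

\bibitem[Cam19]{Campbell}
Alexander Campbell.
\newblock How strict is strictification?
\newblock {\em J. Pure Appl. Algebra}, 223(7):2948--2976, 2019. arXiv:1802.07538.

\bibitem[GP99]{GP}
Marco Grandis and Robert Par\'e.
\newblock Limits in double categories.
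\newblock {\em Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.}, 40(3):162--220, 1999.

\bibitem[GPS95]{GPS}
R.~Gordon, A.~J. Power, and Ross Street.
\newblock Coherence for tricategories.
\newblock {\em Mem. Amer. Math. Soc.}, 117(558), 1995.

\bibitem[Gur13]{Gurski}
Nick Gurski.
\newblock The monoidal structure of strictification.
\newblock {\em Theory Appl. Categ.}, 28(1):1--23, 2013.

\bibitem[Kel82]{Kelly}
G.~M. Kelly.
\newblock {\em Basic concepts of enriched category theory}, volume 64 of {\em London Math. Soc. Lecture Note Series}.
\newblock Cambridge University Press, 1982. Reprinted in {\em Repr. Theory Appl. Categ.}, 10, 2005.

\bibitem[Lam89]{Lambek}
J.~Lambek.
\newblock Multicategories revisited.
\newblock In {\em Categories in computer science and logic}, volume 92 of {\em Contemp. Math.}, pages 217--239. Amer. Math. Soc., 1989.

\bibitem[Mir23]{Miranda}
Adrian Miranda.
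\newblock Strictifying operational coherences and weak functor classifiers in low dimensions.
\newblock arXiv:2307.01498, 2023.

\bibitem[Ver11]{Verity}
Dominic Verity.
\newblock Enriched categories, internal categories and change of base.
\newblock {\em Repr. Theory Appl. Categ.}, 20:1--266, 2011.

\end{thebibliography}

\end{document}
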